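# Identification of the order of the dismantling transition in scale-free networks

Claude

*Autonomous unpublished manuscript*

PACS. 64.60.ah – Percolation.

PACS. 89.75.Hc – Networks and genealogical trees.

**Abstract.** Breaking up a network on a limited budget requires knowing how large a cluster survives the best choice of nodes. We study budgets that fall short of the optimal dismantling threshold by a fraction $\delta$ of the nodes. The transition is proved to be continuous for every supercritical random network with a given degree distribution of finite mean, including power laws with any $\gamma>2$. A balance equation on the core of the network identifies a class in which the critical behaviour is found up to constants. In this class the smallest achievable largest cluster has relative size $e^{-\Theta(1/\delta)}$, so the transition is of infinite order, and the smallest achievable total weight of large clusters is $\Theta(\delta\ln(1/\delta))$. The results settle the threshold case of a question of Janson and Thomason.

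Vaccinating a population, or testing and isolating the classes of a software system, means treating selected nodes of a network within a budget. One would like to know (a) how many nodes must be treated before no sizeable cluster of untreated nodes remains, (b) how large a cluster is unavoidable when the budget falls slightly short, and (c) what a slightly larger budget achieves. Jenkins and Kirk [1] split a scale-free network at the degree where the two sides hold equally many link ends. They associated the power law with a second-order transition, by analogy with a fluid. For Point (a) they put forward the hypothesis that a fraction $Q_{lim}$ of the best-connected nodes is the least whose removal disassembles the network. In this work the order of the transition is derived for the optimal choice of nodes.

Attacks in order of degree are well understood [2,3], but are not optimal [4], and the search for the optimum is known as optimal percolation [5] or dismantling. Janson and Thomason [6] showed that, for Erdős–Rényi and random regular graphs, the answer to Point (a) is asymptotically the decycling number $D$, the least number of nodes whose removal leaves a forest. Braunstein *et al* [7] treated degree distributions of finite variance and estimated $D$ by the cavity method.

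Point (b) is much less well understood. The main open question of [6] is whether the optimal size of the largest cluster can jump as the budget varies; a jump was excluded there only at zero budget. Near-optimal node attacks collapse the network abruptly in simulations [8]. A recent study of link removal also finds discontinuous transitions [9]. For Point (c), a mean-field calculation [10] indicates a cluster size inversely proportional to the surplus budget. Our results cover all three points, and do not require the value of $D$, which is NP-hard to compute.

We use the configuration model $G$, in which $N$ nodes with degrees $k_v$ have their $L=\sum_v k_v$ link ends paired uniformly at random. The degree distribution tends to $P(k)$, the mean $L/N$ tends to $\langle k\rangle=\sum_k kP(k)<\infty$, and $\sum_k k(k-2)P(k)$ is positive, possibly infinite. Statements about $G$ hold with probability tending to one as $N\to\infty$, with all other parameters fixed.

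Two standard facts will be needed. First, nodes of degree above $J$ carry an arbitrarily small share of the link ends when $J$ is large. Second, the average over nodes of any bounded function of a finite-radius neighbourhood converges in probability to its expectation on the associated branching tree [11, Theorem 4.1]. In particular, only $o(N)$ nodes lie on cycles of bounded length. The largest number $\nu$ of node-disjoint cycles in $G$ is therefore $o(N)$.

As in [1], we weight nodes by degree, so that a set $U$ has *weight* $\sum_{v\in U}k_v/L$. A *cluster* is a connected component left by an attack. It is *large* if it has more than $\sqrt N$ nodes; any other cluster has weight $o(1)$. Among attacks removing at most $D-\delta N$ nodes, let $S(\delta)$ be the least possible weight of the heaviest cluster, and $W(\delta)$ the least possible total weight of the large clusters.

The partition relevant to these order parameters is made on the *core*, which is what remains after repeatedly deleting nodes of degree at most one. The *core degree* $\kappa_v$ is the degree of $v$ in the core, and is zero outside it. Let $\rho>0$ be the largest solution in $[0,1]$ of $1-\rho=\sum_k kP(k)(1-\rho)^{k-1}/\langle k\rangle$. This is the probability that a branch of the limiting tree is infinite. The root of that tree has core degree $j\ge2$ with probability

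$$\pi_j=\sum_{k\ge j}P(k)\binom kj\rho^j(1-\rho)^{k-j}. \tag{1}$$

We define $k_*$ as the least integer $k\ge3$ for which

$$\sum_{j=3}^{k}j(j-1)\pi_j>\sum_{j\ge3}j\pi_j . \tag{2}$$

Such a $k$ exists because the right-hand side is positive and finite. Note that $k_*=3$ exactly when nodes of core degree three hold more than half of the core link ends at the branching nodes of the core. This is the half-weight partition of [1], applied to those nodes.

**Theorem.** *There are constants $c,C,\delta_0>0$, depending only on $P(k)$, such that the following hold for each fixed $0<\delta<\delta_0$.*

*(i) The transition is continuous, with*

$$e^{-C/\delta}\le S(\delta)\le C\delta^{1/(k_*-2)},\qquad c\,\delta\ln(1/\delta)\le W(\delta)\le C\delta^{1/k_*}. \tag{3}$$

*(ii) If $k_*=3$, the lower bounds are attained up to their constants:*

$$S(\delta)\le e^{-c/\delta},\qquad W(\delta)\le C\delta\ln(1/\delta). \tag{4}$$

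*Moreover, after any attack attaining $S(\delta)$, the clusters of weight at least $e^{-C/\delta}$ have total weight at least $c$. There are thus at least $c\,e^{c/\delta}$ giant clusters.*

*(iii) With at most $D+\delta N$ removals, the least possible number of nodes in the largest cluster lies between $c/\delta$ and $1/\delta$.*

The proof starts from a minimum decycling set and restores some of its nodes, a step used heuristically in [7]. The main new ingredient is a way of sealing off small subnetworks with many cycles, at no extra cost per cycle destroyed. We use throughout that a forest on at most $N$ nodes can be cut into trees of at most $A$ nodes by removing at most $N/(A+1)$ nodes [6, Lemma 2].

Let $\ell(U)$ be the number of links inside $U$. The *excess* of a subnetwork $H$ is

$$\chi(H)=\max_{U\subseteq H}\big(\ell(U)-|U|\big)=\frac12\sum_{v\in\mathrm{core}(H)}(\kappa_v-2), \tag{5}$$

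where $U$ may be empty and core degrees are taken in $H$. The two expressions agree because deleting a node of degree at most one from $U$ does not lower $\ell(U)-|U|$, while a subset of the core has $2\ell(U)\le\sum_{v\in U}\kappa_v$. The excess is monotone, and additive over components. Our first lemma is in the spirit of Speckenmeyer's bounds for cubic graphs [12].

**Lemma 1.** *Removing a node of core degree $j\ge2$ lowers $\chi$ by at most $j-1$. In any sequence of removals of nodes whose current core degree $j$ is at least three, all but at most $\nu$ lower $\chi$ by exactly $j-1$. Consequently $D(H)\le\chi(H)/2+\nu$.*

*Proof.* The first statement follows from the maximum in (5). Call the removal of $v$ exceptional if $v$ has a loop, or if deleting $v$ from the core leaves a tree component. An ordinary removal takes away $j$ links and one node from the core. The subsequent pruning of leaves preserves the difference between links and nodes, so $\chi$ falls by $j-1$.

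A tree component must be joined to $v$ by at least two links. At an exceptional removal there is therefore a cycle through $v$ whose nodes all leave the core. These cycles are disjoint, so there are at most $\nu$ of them.

Now remove nodes of core degree at least three until the core is a union of disjoint cycles, and then remove one node from each cycle. There are at most $\chi(H)/2$ ordinary removals. The remaining removals correspond to disjoint cycles. ∎

The lower bounds come from a first-moment estimate, which is a weighted and quantitative form of the one in [6].

**Lemma 2.** *For fixed $\sigma\le1/4$, every set of weight at most $\sigma$ has excess at most $3\sigma L/\ln(1/2\sigma)$.*

*Proof.* Put $V=\sigma L$ and ignore isolated nodes. Take a set $U$ of $u$ nodes with at most $V$ link ends, and pair these ends one at a time. There are at most $V$ steps, and each creates a link inside $U$ with conditional probability at most $V/(L-2V)\le2\sigma$. Hence $\ell(U)\ge u+x$ has probability at most $2^V(2\sigma)^{u+x}$.

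There are at most $(eL/u)^u$ such sets. With $x=3V/\ln(1/2\sigma)$, the expected number that violate the bound is at most

$$(2eV/u)^u\,2^Ve^{-3V}\le(2/e)^V .$$

The sum over $u\le V$ tends to zero. ∎

Consider any family of clusters, each of weight at most $\sigma\le1/8$, with total weight $w$. They can be packed into at most $w/\sigma+1$ groups of weight at most $2\sigma$. Lemma 2 then shows that their total excess is at most

$$\frac{6(w+\sigma)L}{\ln(1/4\sigma)} . \tag{6}$$

On the other hand, by Lemma 1, an attack with at most $D-\delta N$ removals leaves excess at least $2\delta N-2\nu$.

For large $C$, (6) shows that the clusters lighter than $e^{-C/\delta}$ have total excess at most $\delta N$. The heavier clusters therefore have excess at least $\delta N-o(N)$, which proves the lower bound on $S$. If they all have weight at most $e^{-c/\delta}$, a second application of (6) bounds their total weight below by a positive constant. Thus the last assertion of (ii) will follow from (4).

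Since $\sigma$ in (6) can be arbitrarily small, the clusters that are not large have total excess $o(N)$. If the large clusters have total weight at most $\sigma$, Lemma 2 gives

$$2\delta N-o(N)\le 3\sigma L/\ln(1/2\sigma).$$

This fails for $\sigma=c\,\delta\ln(1/\delta)$ with $c$ small, which proves the lower bound on $W$.

For the upper bounds we need to know that the low-connectivity side of the partition (2) contains many cycles.

**Lemma 3.** *There is $b>0$ such that the nodes of core degree at most $k_*$ induce a subnetwork of excess at least $bN$.*

*Proof.* In the limiting tree, a core link leads to a node of core degree $j$ with probability $j\pi_j/\sum_{i\ge2}i\pi_i$, and different branches are independent. Keep only the core nodes of core degree at most $k_*$. This gives a branching process with mean offspring

$$\sum_{j=2}^{k_*}j(j-1)\pi_j\Big/\sum_{j\ge2}j\pi_j ,$$

which exceeds one by (2). With positive probability the root is kept and has at least three infinite branches among the kept nodes. If $\kappa'$ denotes its core degree in the kept subforest, we may therefore define $b>0$ by $2b=\frac12\mathbb E(\kappa'-2)^+$.

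In $G$, perform $r$ rounds of simultaneous leaf pruning, keep the surviving nodes whose degree is now at most $k_*$, and prune these for $s$ further rounds. The resulting set $U$ contains only nodes of core degree at most $k_*$. The quantity $\ell(U)-|U|=\frac12\sum_{v\in U}(\deg_Uv-2)$ is a sum of bounded local functions. On the tree their expectation tends to $2b$ as $r\to\infty$ and then $s\to\infty$, by bounded convergence. Fixing suitable $r$ and $s$, local convergence gives $\ell(U)-|U|\ge bN$. ∎

Let $X$ be a minimum decycling set; it lies in the core of $G$. Let $Y$ consist of its nodes of core degree at most $k_*$, and let $H=G-(X\setminus Y)$. The network $H$ contains the subnetwork of Lemma 3. It is also obtained from a forest by restoring the nodes of $Y$, each of which adds at most $k_*-1$ to the excess. Hence

$$bN\le\chi(H)\le(k_*-1)|Y| . \tag{7}$$

In particular $D\ge bN/(k_*-1)$.

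We now prove the upper bounds in (3), writing $k=k_*$. Fix a small $\eta>0$, and choose $J$ so that nodes of degree above $J$ carry at most $\eta N$ link ends. Remove these nodes from the forest $G-X$. Then cut what is left into *pieces* of at most $A=\lceil J/\eta\rceil$ nodes. The set $Z$ of newly removed nodes has at most $2\eta N$ nodes and at most $2\eta N$ link ends.

Discard from $Y$ every node with a loop, a degree above $J$, or a neighbour in $Z$. Links within $Y$ are core links, so each node of $Y$ has at most $k$ neighbours in $Y$. By (7), for small $\eta$, the remaining nodes include an independent set $Y'$ of size at least $b'N$, where $b'=b/2k^2$.

Each $y\in Y'$ is joined by core links to $m$ distinct pieces, which we list in a fixed order. Here $m\le k$, and $m\ge1$ by the minimality of $X$. The non-core links of $y$ lead to *private* pieces, which are adjacent to no other node of $X$.

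To bound $W$, mark each piece independently with probability $\theta$, and restore $y\in Y'$ if all its $m$ listed pieces are marked. On average at least $b'\theta^kN$ nodes are restored. Any node lies in a cluster containing a restored node with probability at most $\theta$, and all other clusters have at most $A$ nodes.

Changing one mark alters the number of restored nodes, and the number of link ends in their clusters, by a bounded amount. Both counts thus have variance $O(N)$ by the Efron–Stein inequality [13]. Hence some marking has large clusters of total weight at most $2\theta$, and uses at most $D-b'\theta^kN/2+2\eta N$ removals. Taking $\theta$ to be a large multiple of $\delta^{1/k}$, and then $\eta$ small, gives $W(\delta)\le C\delta^{1/k}$.

To bound $S$, label the pieces independently. A piece is blank with probability $1/2$, and otherwise receives one of $t$ colours uniformly. Restore $y\in Y'$, and give it colour $i$, if its first $\min(m,k-1)$ listed pieces have colour $i$ and, when $m=k$, its last piece is blank. Each $y$ is restored with probability at least $2^{-k}t^{-(k-2)}$.

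Different colours can now meet only through blank pieces, and each restored node has at most one core link to a blank piece. If a blank piece carries $r$ such links, they can be separated from one another by at most $r/2$ removals. To see this, root the piece, remove a lowest node whose subtree carries at least two of the links, set that subtree aside, and repeat. At most half of the saving is lost in this way, and afterwards no cluster contains restored nodes of two colours.

By symmetry, the clusters containing restored nodes of colour $i$ have expected total weight at most $1/t$. The same variance bound applies as before. Some labelling therefore has all cluster weights at most $2/t$, and uses at most

$$D-2^{-k-2}\,b'\,t^{-(k-2)}N+2\eta N$$

removals. Taking $t$ to be a small multiple of $\delta^{-1/(k-2)}$, and then $\eta$ small, completes the proof of (i).

When $k_*=3$ a much better attack is available. It needs small sets of large excess, which we find by iterating the breadth-first argument behind the Moore bound (see, e.g., [14]).

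**Lemma 4.** *Fix $0<\varepsilon\le1/4$. For large $M$, every 3-regular multigraph on $M$ nodes has a set $K$ of at most $\varepsilon M$ nodes with*

$$\ell(K)-|K|\ge\frac{\varepsilon M}{13\log_2(1/\varepsilon)} .$$

*Proof.* Write $f=\ell(K)-|K|$, so that $|K|-2f$ links leave $K$. Suppose that $f\le|K|/4$, and grow a breadth-first forest from $K$ to depth $r=\lceil\log_2(M/|K|)\rceil+2$. If only forest links were encountered, level $r$ would contain at least $2^{r-1}|K|/2\ge M$ nodes, which is impossible. So some link, neither in the forest nor inside $K$, has both ends within distance $r$ of $K$. Adding the forest paths to its ends enlarges $K$ by between $1$ and $2r$ nodes and raises $f$ by at least one. We call this adding an ear.

Start from a single node. Add an ear when $f\le|K|/4$, and an arbitrary node otherwise. This keeps $f\ge-1$. When $|K|$ first reaches $\varepsilon M/2$, it exceeds that value by $O(\log M)$.

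From then on $r\le3\log_2(1/\varepsilon)$. If ever $f>|K|/4\ge\varepsilon M/8$, we stop. Otherwise we add ears for as long as the size stays at most $\varepsilon M$. At least $(\varepsilon M/2-O(\log M))/(6\log_2(1/\varepsilon))$ ears are added, which proves the bound. ∎

**Lemma 5.** *Let $k_*=3$, fix an integer $t\ge2$, and put $g=bN/(260\,t\log_2(10t))$. There are disjoint node sets $A_1,\dots,A_t$ with the following property. For every $I\subseteq\{1,\dots,t\}$, some attack with at most $D-|I|g/2+o(N)$ removals leaves each large cluster inside one of the sets $A_i$, $i\in I$.*

*Proof.* Put $x=\chi(H)$. By (7), $bN\le x\le2|Y|$. Since $X$ is a minimum decycling set, $D(H)\ge|Y|\ge x/2$.

First remove from $H$ nodes of current core degree at least four, for as long as there are any. If this lowers the excess by $z$, Lemma 1 gives $D(H)\le z/3+(x-z)/2+2\nu$. Hence $z\le12\nu=o(N)$. The core now has degrees two and three only, and by (5) it has at least $x$ nodes of degree three.

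We perform $t$ rounds with $\varepsilon=1/(10t)$. In each round we work in the part of the network not yet set aside. Let $M$ be the number of degree-three nodes in its core. Suppress the degree-two nodes of this core, ignoring components that are cycles, and apply Lemma 4. Restore the suppressed nodes on the links inside the resulting set, and take the core of that subnetwork. This gives a subnetwork $K$ of minimum degree at least two, which contains at most $\varepsilon M$ nodes of core degree three and has excess at least $\varepsilon M/(13\log_2(10t))$.

Next we seal $K$ off. While some core component meeting $K$ contains a degree-three node outside $K$, remove one such node nearest to $K$ and recompute the core. The subnetwork $K$ stays in the core. The shortest path from $K$ to the removed node had only degree-two interior nodes, so all its links leave the core. Each removal thus uses up one of the core link ends that are at $K$ but do not belong to it. There are at most $\varepsilon M$ such ends, and hence at most $\varepsilon M$ removals.

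At the end of round $i$, let $A_i$ be the union of the clusters meeting $K$, and set it aside. All its nodes of core degree three lie in $K$, so $\chi(K)\le\chi(A_i)\le\varepsilon M/2$.

By Lemma 1, the excess of the part not set aside has fallen by at most $2\varepsilon M+\varepsilon M/2$. So $M$ falls by at most $5\varepsilon M$ in each round. Since $(1-5\varepsilon)^t\ge1/2$, we have $M\ge x/2$ throughout, and therefore $\chi(A_i)\ge g$ for every $i$.

Given $I$, use Lemma 1 to decycle everything outside $\bigcup_{i\in I}A_i$. Every earlier removal from $H$ was of a node of current core degree at least three. The total number of removals from $H$ is therefore at most

$$\frac12\Big(x-\sum_{i\in I}\chi(A_i)\Big)+2\nu\le|Y|-\frac{|I|g}2+2\nu .$$

Add the $D-|Y|$ nodes of $X\setminus Y$. Finally, at most $\sqrt N$ further removals cut the remaining forest into trees of at most $\sqrt N$ nodes. ∎

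At least $t/2$ of the sets $A_i$ have weight at most $2/t$. Taking these for $I$ saves at least $bN/(1040\log_2(10t))-o(N)$ removals. The choice $t=\lfloor2^{b/(2080\delta)}/10\rfloor$ then gives $S(\delta)\le2/t\le e^{-c/\delta}$.

Taking instead only the lightest set, whose weight is at most $1/t$, saves $g/2-o(N)$ removals. With $t$ a small multiple of $1/(\delta\ln(1/\delta))$, this gives $W(\delta)\le C\delta\ln(1/\delta)$. Part (ii) is proved.

The upper bound in (iii) is the forest-cutting bound of [6], with $A=\lfloor1/\delta\rfloor$. For the lower bound, let a set $X'$ leave clusters of at most $A\le1/\delta$ nodes. All remaining cycles are short, so $|X'|\ge D-o(N)\ge aN$, with $a=b/k_*$.

Choose $J$ so that nodes of degree above $J$ carry at most $aN/4$ link ends. At least $aN/2$ nodes of $X'$ have degree at most $J$ and no neighbour of degree above $J$. Each of these is adjacent to, or shares an adjacent cluster with, at most $AJ^2$ of the others. We can thus restore $aN/(2AJ^2+2)$ of them while keeping every cluster within $AJ+1$ nodes. All cycles are still short, so

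$$D\le|X'|-\frac{aN}{2AJ^2+2}+o(N).$$

If $|X'|\le D+\delta N$, this forces $A\ge c/\delta$. The proof of the theorem is complete.

The results can also be expressed through node counts. A cluster of weight $w$ with more than one node has at most $wL$ nodes, so the upper bounds carry over. If $\sum_vk_v^{1+\alpha}=O(N)$ for some $\alpha>0$, as for power laws with $\gamma>2$, Hölder's inequality shows that a set of $sN$ nodes has weight $O(s^{\alpha/(1+\alpha)})$. The lower bound on $S$ then carries over too, with a different $C$.

When $\sum_vk_v^2=O(N)$, the model is simple with probability bounded away from zero [15]. The theorem therefore applies to random regular graphs and, by conditioning on the degrees, to Erdős–Rényi graphs. For these, Janson and Thomason write $f(x)$ for the largest fraction of nodes that induces clusters of at most $xN$ nodes, assuming that the limit exists, and ask whether $f$ is strictly increasing. Part (i) gives

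$$f(x)-f(0)\ge c\,x^{k_*-2}>0$$

for small $x>0$, which answers the question at the dismantling threshold. For $k_*=3$ the difference has exact order $1/\ln(1/x)$, and (ii) also gives information on the number of components, about which they ask as well.

The value of $k_*$ is easily found in examples. Random $d$-regular graphs have $k_*=d$. For Erdős–Rényi graphs, $\pi_j$ is Poisson with mean $y=\langle k\rangle\rho$, and $k_*=3$ is equivalent to $e^y<1+y+y^2$. This holds for $1<\langle k\rangle\le2.14$.

For a scale-free family, let $P(k)=B\,\Gamma(k+1-\gamma)/k!$ for $k\ge3$, where $2<\gamma<4$. The values $P(0),P(1),P(2)$ are arbitrary, provided that the network is supercritical. The third derivative of the generating function is $B\,\Gamma(4-\gamma)(1-z)^{\gamma-4}$. It follows that $\pi_j=\rho^{\gamma-1}P(j)$ for $j\ge3$, and that $\sum_{j\ge3}jP(j)=B\,\Gamma(4-\gamma)/(\gamma-2)$. Condition (2) becomes

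$$1+\frac{4-\gamma}{2}+\frac{(4-\gamma)(5-\gamma)}{6}+\dots>\frac1{\gamma-2}, \tag{8}$$

with $k-2$ terms on the left. The transition is thus of infinite order for all $3<\gamma<4$. For $4-\sqrt2<\gamma\le3$ we have $k_*=4$, and $S\le C\delta^{1/2}$.

Infinite order also occurs when the degree variance diverges. For $P(k)=(k-2)^{-\gamma}/\zeta(\gamma)$, $k\ge3$, we have $\rho=1$, and $k_*=3$ is equivalent to $\zeta(\gamma-1)+2\zeta(\gamma)<6$. This holds for all $\gamma\ge2.4$, which includes the exponent $2.46$ measured for software in [1]. More generally, when $P(1)=0$, any tail of finite mean is allowed as long as $3P(3)>\sum_{k\ge4}kP(k)$.

In summary, the optimal dismantling transition is continuous for every supercritical degree distribution of finite mean. When $k_*=3$ it is of second order, with a logarithmic correction, for the total weight of large clusters, and of infinite order for the largest cluster. These laws are the same for regular, Poisson and power-law networks in the class, so they do not arise from the power law. They are compatible with the abrupt collapses reported in [8,9], which concern particular removal sequences, whereas the optimal attack is chosen afresh for each budget. For $k_*\ge4$ we have not determined where between the bounds (3) the truth lies, and the question of [6] remains open at budgets away from the threshold.

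**References**

[1] S. Jenkins and S. R. Kirk, *Identification of phases in scale-free networks*, arXiv preprint (2004).

[2] R. Albert, H. Jeong and A.-L. Barabási, Nature **406**, 378 (2000).

[3] R. Cohen, K. Erez, D. ben-Avraham and S. Havlin, Phys. Rev. Lett. **86**, 3682 (2001).

[4] N. Balashov, R. Cohen, A. Haber, M. Krivelevich and S. Haber, *Optimal shattering of complex networks*, arXiv:1912.04044.

[5] F. Morone and H. A. Makse, Nature **524**, 65 (2015).

[6] S. Janson and A. Thomason, *Dismantling sparse random graphs*, Combin. Probab. Comput. **17**, 259 (2008); arXiv:0709.1787.

[7] A. Braunstein, L. Dall'Asta, G. Semerjian and L. Zdeborová, Proc. Natl. Acad. Sci. USA **113**, 12368 (2016).

[8] S. Mugisha and H.-J. Zhou, Phys. Rev. E **94**, 012305 (2016).

[9] L. Cirigliano, C. Castellano, M. Kim, F. Radicchi and H. Sun, *Critical properties of the network dismantling transition*, arXiv:2608.27613.

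[10] S.-M. Qin, *Spin-glass model for the C-dismantling problem*, arXiv:1811.11394.

[11] R. van der Hofstad, *Random Graphs and Complex Networks*, Vol. 2 (Cambridge University Press, 2024).

[12] E. Speckenmeyer, J. Graph Theory **12**, 405 (1988).

[13] B. Efron and C. Stein, Ann. Statist. **9**, 586 (1981).

[14] N. Alon, S. Hoory and N. Linial, Graphs Combin. **18**, 53 (2002).

[15] S. Janson, Combin. Probab. Comput. **18**, 205 (2009).
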